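# The Expressive Power of Model Checking as Program Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldan, Bruni, Ranzato and Rigo translate temporal formulae into programs of MOKA, a Kleene algebra with fixpoints, so that each program returns exactly the states violating its formula. Their theorem assumes a single fixpoint variable, no diamond modality and a finite system. We settle the status of all three hypotheses without changing the language. The first can be dropped: every universal μ-calculus formula has an exact program of linear size. This range is optimal, since a μ-calculus formula with an exact program on finite systems is equivalent to a universal one. More generally, a bisimulation-invariant property has such a program if and only if its counterexamples are recursively enumerable and closed under simulation. On arbitrary systems, the encodable formulae are, up to equivalence, the universal ones without least fixpoints. Nevertheless, our programs cover the full μ-calculus on systems given by adjacency lists, and their abstract interpretation over domains without infinite ascending chains soundly verifies infinite systems.

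## 1 Introduction

Reducing model checking to program verification makes the tools of abstract interpretation [7] available for temporal properties. Baldan, Bruni, Ranzato and Rigo [1] obtain such a reduction through the language MOKA. Their main result [1, Theorem 4.1] assigns a program to each formula of ACTL or of the *single-variable* universal μ-calculus. On a finite transition system, this program keeps precisely the inputs that violate the formula.

The single-variable restriction forbids mutually dependent fixpoints, which are needed for fairness properties. It is a real loss of expressiveness: the variable hierarchy is strict even with only one kind of modality [4]. The other two restrictions, to universal formulae and to finite systems, are left as future work in [1, §8].

**Contribution.** We determine which temporal properties MOKA can encode. For the μ-calculus, up to logical equivalence, the answer is as follows.

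| Systems | Encoded in [1] | Exact range |
|---|---|---|
| finite | universal, one variable | all universal formulae |
| arbitrary | not considered | universal formulae without least fixpoints |
| finite, given by adjacency lists | not considered | all formulae |

In each row the programs have size linear in the formula, whatever its alternation depth. We also characterise the encodable properties among *all* bisimulation-invariant ones, so that no other temporal logic can extend the range further.

**Methodology (and a toy example).** A MOKA program has a current state $\sigma$ and a set $\Delta$ of recorded states, called the trace. It can test whether $\sigma\in\Delta$. In [1], each least fixpoint empties the trace and then uses it to detect a repetition. Dependent fixpoints therefore compete for one trace.

For instance, assume that each state satisfies exactly one of $a,b,c$, and let

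$$\varphi=\mu x.\,\nu y.\,\mu z.\,\big((\neg a\lor\Box x)\land(\neg b\lor\Box y)\land(\neg c\lor\Box z)\big).$$

This says that every path meets $a$ finitely often and $b$ infinitely often. It fails on the cycle $s\rightleftarrows t$ with $s\vdash a$ and $t\vdash b$. If the clauses of [1] are applied to $\varphi$, outside their intended scope, the binder $\mu z$ empties the trace after every transition. No repetition is ever seen, and the counterexample is missed.

We use the trace to *count* instead. A counter $n$ is increased whenever the program moves to a state without showing that it is already recorded. Thus $n$ bounds the number of distinct states on the current path. Each least fixpoint has its own counter of unfoldings. After more than $n$ unfoldings, that fixpoint has been unfolded twice at the same state, although the program cannot tell which. All fixpoints can now share one trace. The counters turn out to be definable in MOKA, with linear overhead.

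**How the abstraction works.** On an infinite system, $n$ may grow forever and a counterexample may be missed. An abstract interpreter, however, sees $\Delta$ only through its abstraction. If the domain satisfies the ascending chain condition (ACC), this abstraction stabilises along every path. As a result the abstract analysis reports every counterexample, including those that the concrete program misses.

**Synopsis.** After the background in §2, we show in §3 how to program with counters in MOKA. The encoding is in §4, its converse in §5, and its abstract interpretation in §6. Related work and conclusions follow in §7 and §8. Proofs are in the appendix.

## 2 Background

### 2.1 Transition Systems and Logics

Fix a finite set $\mathbf P$ of atomic propositions, closed under negation and containing $\mathsf{tt}$. A *system* $T=(\Sigma,\to,\vdash)$ has a set of states, a total transition relation and a satisfaction relation respecting negation. The set $\Sigma$ may be infinite. The *label* of a state is $\lambda(\sigma)=\{p\mid\sigma\vdash p\}$, which we also read as a conjunction.

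A *homomorphism* is a map on states preserving labels and transitions. A *simulation* from $T$ to $T'$ is a relation $Z$ between equally labelled states such that $\sigma Z\sigma'$ and $\sigma\to\tau$ imply $\sigma'\to\tau'$ and $\tau Z\tau'$ for some $\tau'$. If $\sigma Z\sigma'$, we say that $(T',\sigma')$ *simulates* $(T,\sigma)$. A *bisimulation* is a simulation whose inverse is also one.

**The μ-calculus.** Formulae are given by

$$\varphi::=p\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\Box\varphi\mid\Diamond\varphi\mid x\mid\mu x.\varphi_x\mid\nu x.\varphi_x,$$

with the usual semantics. We assume formulae are closed and bind each variable once. A formula is *universal* if it has no $\Diamond$, and a *safety formula* if it has neither $\Diamond$ nor $\mu$. The size $|\cdot|$ of a formula or program is the number of nodes in its syntax tree.

The *evaluation game* of a universal formula has positions $(\sigma,\psi)$, where $\psi$ is a node of the syntax tree.

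- Verifier chooses a disjunct at $\lor$. Refuter chooses a conjunct at $\land$ and a successor state at $\Box$.
- From the binder of $x$, or from an occurrence of $x$, the play moves to $(\sigma,\varphi_x)$. Both moves *unfold* $x$. The first also *enters* $x$.
- At $(\sigma,p)$ the play ends, and Refuter wins iff $\sigma\nvdash p$.
- Refuter wins an infinite play iff the outermost variable unfolded infinitely often is a $\mu$-variable.

That outermost variable is entered only finitely often, because an enclosing variable is unfolded between any two entries.

We use three standard facts.

- **(F1)** On any system, $\sigma\models\varphi$ iff Verifier wins from $(\sigma,\varphi)$. In this game, as in every parity game, one of the players has a positional winning strategy [9, 12].
- **(F2)** Nested least fixpoints and finite systems of simultaneous least fixpoint equations are effectively interchangeable, using the same operators. The same holds for greatest fixpoints [2].
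- **(F3)** Every satisfiable formula has a finite model [17]. Totality is expressed by $\nu z.(\Diamond\mathsf{tt}\land\Box z)$, so formulae that agree on finite systems agree on all systems.

### 2.2 The Language MOKA

The terms of MOKA [1] are

$$\mathsf r::=\mathsf 1\mid\mathsf 0\mid\mathsf e\mid\mathsf r;\mathsf r\mid\mathsf r\oplus\mathsf r\mid\mathsf r^*\mid\mathsf X\mid\mu\mathsf X.\mathsf r.$$

A *program* is a closed term. A *frame* is a pair $\langle\sigma,\Delta\rangle\in\Sigma\times\mathcal P(\Sigma)$, and a *stack* is a finite non-empty sequence of frames. The basic expressions $\mathsf e$ act on $\langle\sigma,\Delta\rangle::S$ as follows.

| $\mathsf e$ | Effect |
|---|---|
| $p?$ | keeps the stack iff $\sigma\vdash p$ |
| $\mathsf{loop?}$ | keeps the stack iff $\sigma\in\Delta$ |
| $\mathsf{next}$ | replaces $\sigma$ by any successor |
| $\mathsf{add}$ | replaces $\Delta$ by $\Delta\cup\{\sigma\}$ |
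| $\mathsf{reset}$ | replaces $\Delta$ by $\varnothing$ |
| $\mathsf{push}$ | duplicates the top frame |
| $\mathsf{pop}$ | returns $S$, provided it is non-empty |

The constructors denote identity, the empty relation, composition, union, iteration and least fixpoint. A program thus denotes a relation $S\xrightarrow{\mathsf r}S'$ on stacks. The collecting semantics $[\![\mathsf r]\!]P$ of [1] is the image of the set $P$ under this relation.

Read in the algebra of languages, a program also defines a context-free set $L(\mathsf r)$ of words over the basic expressions. Under *any* interpretation of these expressions as relations,

$$[\![\mathsf r]\!]P=\bigcup_{w\in L(\mathsf r)}[\![w]\!]P.\tag{1}$$

Indeed, the map from languages to relations preserves concatenation and arbitrary unions, and hence fixpoint iterations.

**Definition 2.1 (Encoding).** Let $\mathrm{Cex}_\varphi(P)\triangleq\{\langle\sigma,\Delta\rangle::S\in P\mid\sigma\not\models\varphi\}$. A program $\mathsf r$ *encodes* $\varphi$ on $T$ if $[\![\mathsf r]\!]P=\mathrm{Cex}_\varphi(P)$ for every set $P$ of stacks.

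The following auxiliary notion lets us treat concrete and abstract executions together.

**Definition 2.2 (Trace approximation).** A *trace approximation* is a monotone map $\rho:\mathcal P(\Sigma)\to\mathcal P(\Sigma)$ with $\Delta\subseteq\rho(\Delta)$ and $\rho(\varnothing)=\varnothing$. It is *ACC* if $\rho(\Delta_i)$ is eventually constant for every chain $\Delta_0\subseteq\Delta_1\subseteq\cdots$. We write $[\![\mathsf r]\!]^\rho$ for the semantics in which $\mathsf{loop?}$ tests $\sigma\in\rho(\Delta)$.

The ordinary semantics is the case $\rho=\mathrm{id}$, which is ACC on finite systems.

## 3 Programming in MOKA

MOKA has no negated loop test. Still, a bit can be stored in two frames by choosing which of them passes $\mathsf{loop?}$:

$$\begin{aligned}
\mathsf{put}_0&\triangleq\mathsf{push};\mathsf{reset};\mathsf{push};\mathsf{add}&\qquad \mathsf{get}_0&\triangleq\mathsf{loop?};\mathsf{pop};\mathsf{pop}\\
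\mathsf{put}_1&\triangleq\mathsf{push};\mathsf{reset};\mathsf{add};\mathsf{push};\mathsf{reset}& \mathsf{get}_1&\triangleq\mathsf{pop};\mathsf{loop?};\mathsf{pop}.
\end{aligned}$$

Recursion can then lift a block of bits, run a term underneath it, and put the block back:

$$\mathsf{under}(\mathsf s)\triangleq\mu\mathsf Z.\big((\mathsf{get}_0;\mathsf s;\mathsf{put}_0)\oplus(\mathsf{get}_1;\mathsf Z;\mathsf{put}_1)\big).$$

Here and below $\mathsf Z$ is fresh.

A *counter program* may also use basic expressions $\mathsf{inc}_c$, $\mathsf{dec}_c$ and $\mathsf{zero}_c?$. It acts on configurations $(v,S)$, where $v$ gives each counter a value in $\mathbb N$. The expression $\mathsf{dec}_c$ blocks when $v(c)=0$. The original expressions act on $S$ alone.

**Proposition 3.1 (Counters are definable).** *From a counter program $\mathsf r$ one can compute a MOKA program $\mathsf r^\dagger$ of size $O(|\mathsf r|)$ such that, for every system and every trace approximation,*

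$$S\xrightarrow{\mathsf r^\dagger}S'\quad\text{iff}\quad(\mathbf 0,S)\xrightarrow{\mathsf r}(\mathbf 0,S').$$

Counter programs can run any algorithm. This gives a converse to (1): MOKA programs denote exactly the unions of recursively enumerable (r.e.) sets of words.

**Proposition 3.2 (Enumerable choice).** *For every r.e. set $R$ of programs there is a program $\mathsf s$ such that $[\![\mathsf s]\!]P=\bigcup_{\mathsf r\in R}[\![\mathsf r]\!]P$ for every system and every $P$.*

## 4 Formulae as MOKA Programs

**Theorem 4.1 (Universal μ-calculus as program verification).** *From a universal formula $\varphi$ one can compute a MOKA program $\mathsf m_\varphi$ of size $O(|\varphi|)$ that encodes $\varphi$ on every finite system. More generally, for every system, trace approximation $\rho$ and set $P$ of stacks:*

1. $[\![\mathsf m_\varphi]\!]P\subseteq\mathrm{Cex}_\varphi(P)$;
2. $\mathrm{Cex}_\varphi(P)\subseteq[\![\mathsf m_\varphi]\!]^\rho P$, *if $\rho$ is ACC or $\varphi$ is a safety formula.*

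In particular, safety formulae are encoded on all systems.

**Universal formulae as MOKA.** We use a counter $n$ and, for each $\mu$-variable $x$, a counter also called $x$. Define

$$\begin{aligned}
\mathsf{visit}(\mathsf r)&\triangleq\mu\mathsf Z.\big((\mathsf{loop?};\mathsf r)\oplus(\mathsf{add};\mathsf{inc}_n;\mathsf Z;\mathsf{dec}_n)\big)\\
\mathsf{fresh}_x(\mathsf r)&\triangleq\mu\mathsf Z.\big((\mathsf{zero}_x?;\mathsf r)\oplus(\mathsf{dec}_x;\mathsf Z;\mathsf{inc}_x)\big)\\
\mathsf{full}_x?&\triangleq\mu\mathsf Z.\big(\mathsf{zero}_n?\oplus(\mathsf{dec}_n;\mathsf{dec}_x;\mathsf Z;\mathsf{inc}_x;\mathsf{inc}_n)\big).
\end{aligned}$$

The first term runs $\mathsf r$ once the current state is recorded, and charges any recording to $n$. The second runs $\mathsf r$ with $x$ temporarily set to zero. The third tests whether $x\ge n$. The translation is

$$\begin{aligned}
\lfloor p\rceil&\triangleq\neg p? &\qquad \lfloor x\rceil&\triangleq\mathsf X\\
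\lfloor\psi_1\land\psi_2\rceil&\triangleq\lfloor\psi_1\rceil\oplus\lfloor\psi_2\rceil&\lfloor\psi_1\lor\psi_2\rceil&\triangleq\lfloor\psi_1\rceil;\lfloor\psi_2\rceil\\
\lfloor\Box\psi\rceil&\triangleq\mathsf{push};\mathsf{next};\mathsf{visit}(\lfloor\psi\rceil);\mathsf{pop}&\lfloor\nu x.\varphi_x\rceil&\triangleq\mu\mathsf X.\lfloor\varphi_x\rceil
\end{aligned}$$

$$\lfloor\mu x.\varphi_x\rceil\triangleq\mathsf{fresh}_x\Big(\mu\mathsf X.\big(\mathsf{full}_x?\oplus(\mathsf{inc}_x;\lfloor\varphi_x\rceil;\mathsf{dec}_x)\big)\Big).$$

Only the clauses for $\Box$ and $\mu$ differ from those of [1]. Finally,

$$\mathsf m_\varphi\triangleq\big(\mathsf{push};\mathsf{reset};\mathsf{add};\mathsf{inc}_n;\lfloor\varphi\rceil;\mathsf{dec}_n;\mathsf{pop}\big)^\dagger.$$

The program cannot check that a state is new, so $n$ may overestimate the number of states seen. This is harmless, as it only makes $\mathsf{full}_x?$ harder to pass.

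**Example 4.2 (The toy example).** Take the formula and the cycle of §1, starting at $s$. Entering $\mu x$ gives $x=1$ and $n=1$. The move to $t$ gives $n=2$, and unfolding $x$ there gives $x=2$. The next two moves, to $s$ and back to $t$, pass $\mathsf{loop?}$ and leave $n$ unchanged. Now $\mathsf{full}_x?$ succeeds, and $s$ is returned. ∎

**The full μ-calculus as MOKA.** To refute $\Diamond\psi$, a program must know that it has inspected every successor. Adjacency lists supply this information.

Let $T$ be finite, and list the successors of each state $\sigma$ as $\sigma_1,\dots,\sigma_d$. The system $T^\circ$ has the original states together with *cells* $(\sigma,i)$ for $1\le i\le d$. Its transitions are

$$\sigma\to(\sigma,1),\qquad(\sigma,i)\to\sigma_i,\qquad(\sigma,i)\to(\sigma,\min(i+1,d)).$$

Cells inherit the label of $\sigma$, and one new proposition $\mathsf{st}$ holds exactly at the original states. Thus $T^\circ$ has size linear in $T$ and does not depend on any formula.

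**Corollary 4.3 (Full μ-calculus).** *From any μ-calculus formula $\varphi$ one can compute a MOKA program of size $O(|\varphi|)$ with the following property. For every finite $T$, when run on $T^\circ$ from a stack with current state $\sigma\in\Sigma$, it returns exactly that stack if $\sigma\not\models\varphi$ in $T$, and nothing otherwise.*

Scanning a list introduces a fixpoint that depends on the surrounding ones, so this corollary needs the unrestricted Theorem 4.1.

## 5 MOKA Programs as Formulae

A *property* is a class $\Phi$ of pointed systems closed under bisimilarity. Its *counterexamples* are the pointed systems outside $\Phi$. Definition 2.1 applies to properties verbatim. For a property of finite systems, all these notions are restricted to finite systems.

**Theorem 5.1 (Expressive power on finite systems).** *For a property $\Phi$ of finite systems, the following are equivalent:*

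1. *some MOKA program encodes $\Phi$ on all finite systems;*
2. *the counterexamples to $\Phi$ are r.e., and every finite pointed system that simulates a counterexample is a counterexample;*
3. *$\Phi$ is the conjunction of an r.e. set of universal formulae.*

*If $\Phi$ is defined by a μ-calculus formula $\varphi$, they are also equivalent to:*

4. *$\varphi$ is equivalent to a universal formula.*

**Theorem 5.2 (Expressive power on arbitrary systems).** *For a property $\Phi$ of arbitrary systems, the following are equivalent:*

1. *some MOKA program encodes $\Phi$ on all systems;*
2. *$\Phi$ is the conjunction of an r.e. set of fixpoint-free universal formulae.*

*If $\Phi$ is defined by a μ-calculus formula $\varphi$, they are also equivalent to:*

3. *$\varphi$ is equivalent to a safety formula.*

The implications from (1) use only that the output on $\langle\sigma,\varnothing\rangle$ is non-empty exactly at counterexamples. Weakening Definition 2.1 to this requirement would therefore not enlarge either range.

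**Example 5.3 (Inside and outside the range).** Consider the quantitative property "along every path, the lower limiting frequency of $p$ is at least $1/2$". A finite system violates it iff some reachable cycle has frequency below $1/2$, which is decidable. Simulations preserve the label sequences of paths. By Theorem 5.1, the property has a MOKA program on finite systems.

By contrast, $\Diamond p$ has none. Adding a $p$-successor to a counterexample gives a system that simulates it and satisfies $\Diamond p$. ∎

## 6 Abstract Interpretation of Infinite Systems

It is suggested in [1, §8] that infinite systems could be handled by combining a concrete encoding of non-looping paths with ACC domains. Theorem 5.2 rules out such a concrete encoding within MOKA. For verification, however, ACC alone is enough.

Let $\langle\alpha,\gamma\rangle:\mathcal P(\Sigma)\rightleftarrows A$ be a Galois connection. A *stack domain over $A$* is a complete lattice $D$ with a monotone map $\gamma^s$ into sets of stacks, subject to one condition: membership in $\gamma^s(a)$ depends on the trace $\Delta$ of the top frame only through $\alpha(\Delta)$. All the stack abstractions of [1, §5] are of this kind.

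The abstract semantics $[\![\mathsf r]\!]^\sharp:D\to D$ is defined compositionally, as in [1]. For the basic expressions we allow any monotone maps with $[\![\mathsf e]\!]\gamma^s(a)\subseteq\gamma^s([\![\mathsf e]\!]^\sharp a)$, including the best correct approximations used there.

**Theorem 6.1 (Verification without finiteness).** *Let $T$ be any system, let $A$ satisfy ACC, and let $D$ be a stack domain over $A$. For every universal formula $\varphi$ and every $a\in D$,*

$$\mathrm{Cex}_\varphi(\gamma^s(a))\subseteq\gamma^s\big([\![\mathsf m_\varphi]\!]^\sharp a\big).$$

Hence, if $a$ covers the initial states and the result has empty concretisation, all initial states satisfy $\varphi$. This extends the soundness result of [1, §5] to infinite systems and to all universal formulae.

**Example 6.2 (A counterexample without loops).** The formula $\mu x.\Box x$ fails on the chain $0\to1\to2\to\cdots$. Its program returns nothing there, since $n$ stays ahead of $x$. Ordinary soundness of abstract interpretation would thus permit an analysis to report no alarm. By Theorem 6.1, every analysis in a stack domain over an ACC domain does report one. ∎

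## 7 Related Work

The language MOKA, the view of formulae as counterexample filters and the stack abstractions are due to Baldan et al. [1]. Their correctness proof rests on the tableaux of Stirling and Walker [20], and the refutations in Appendix B are a counting variant of these. Zhang, Nielson and Nielson [21] reduce μ-calculus model checking to a different target, a logic-based static analysis. Theorem 6.1 is an analogue, for general ACC domains, of the preservation of universal properties by existential abstraction [6].

Cutting off a parity game when a counter reaches a threshold is a known technique, found in Bernet, Janin and Walukiewicz [3] and in the scoring functions of Fridman and Zimmermann [11]. Hella, Kuusisto and Rönnholm [13] use clocks for the same purpose. Their thresholds and clock bounds depend on the model, whose size a MOKA program cannot bound. Our threshold is accumulated along the play from positive loop tests alone. Padon et al. [19] also use a finite abstraction that depends on the execution prefix, for linear-time liveness.

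The laws satisfied by $\mathsf{put}$ and $\mathsf{get}$ are the usual push–pop laws, as in StacKAT [15], and the computational power of two stacks or of counters is classical [18]. The construction $T^\circ$ is the familiar first-child, next-sibling representation.

The step from preservation to universal syntax in Theorem 5.1 is essentially the Łoś–Tarski theorem of D'Agostino and Hollenberg [8]; see also [14]. We include a proof for finite total systems. The link between branching-time safety and greatest fixpoints goes back to Bouajjani et al. [5], and Fontaine and Venema [10] give related syntactic characterisations. What is new here is that these classes are exactly the ones that MOKA encodes.

## 8 Conclusion and Future Work

On finite systems, MOKA encodes the whole universal μ-calculus in linear size. Among bisimulation-invariant properties, its only limits are computability and closure under simulation. Adjacency lists give access to the full μ-calculus, and ACC domains give sound verification of infinite systems.

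**Future work.** Our programs use the stack as memory. We do not know whether programs with syntactically matched $\mathsf{push}$ and $\mathsf{pop}$ suffice. The linear bound concerns program size, not running time. Likewise, Theorem 6.1 concerns soundness: it does not assert that the abstract semantics is computable, or that every true formula is provable in some ACC domain.

## A Proofs for Section 3

**Proof of Proposition 3.1.**

*Bits.* Write $b\cdot S$ for the unique result of $\mathsf{put}_b$ on $S$. It has two additional frames, both carrying the current state $\sigma$ of $S$. One has trace $\{\sigma\}$ and the other has trace $\varnothing$. The former is on top iff $b=0$. Under every trace approximation, $\mathsf{loop?}$ succeeds on the former and fails on the latter. Hence, as relations,

$$\mathsf{put}_b;\mathsf{get}_b=\mathsf 1,\qquad\mathsf{put}_b;\mathsf{get}_{1-b}=\mathsf 0.\tag{2}$$

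*Counters.* Let $[0]S\triangleq0\cdot S$ and $[m+1]S\triangleq1\cdot[m]S$. By (2), the fixpoint equation and induction on $m$,

$$[m]S\xrightarrow{\mathsf{under}(\mathsf s)}U\quad\text{iff}\quad U=[m]S'\text{ for some }S'\text{ with }S\xrightarrow{\mathsf s}S'.\tag{3}$$

Number the counters of $\mathsf r$ from $1$ to $k\le|\mathsf r|$. Represent $(v,S)$ by the stack $[v(1)]\cdots[v(k)]S$. Let $\mathsf r'$ result from the replacements

$$\mathsf{inc}_i\mapsto\mathsf{under}^{i-1}(\mathsf{put}_1),\qquad\mathsf{dec}_i\mapsto\mathsf{under}^{i-1}(\mathsf{get}_1),$$

$$\mathsf{zero}_i?\mapsto\mathsf{under}^{i-1}(\mathsf{get}_0;\mathsf{put}_0),\qquad\mathsf e\mapsto\mathsf{under}^k(\mathsf e),$$

where $\mathsf e$ ranges over the six original expressions other than $p?$. The tests $p?$ are unchanged, since the representation has the same current state as $S$.

By (2) and (3), each replacement sends the representation of a configuration to exactly the representations of its results. This extends to words and, by (1), to $\mathsf r$. Therefore $\mathsf{put}_0^k;\mathsf r';\mathsf{get}_0^k$ has the required semantics.

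*Size.* It remains to share the replacement terms. For $\mathsf Y$ not free in $\mathsf s$, define

$$\mathsf{let}\ \mathsf Y=\mathsf s\ \mathsf{in}\ \mathsf t\ \triangleq\ \mathsf{put}_0;\mu\mathsf Y.\big((\mathsf{get}_1;\mathsf s)\oplus(\mathsf{get}_0;\mathsf t[(\mathsf{put}_1;\mathsf Y)/\mathsf Y])\big).$$

Let $F$ be the relation denoted by this fixpoint, in any environment. Its fixpoint equation and (2) give $\mathsf{put}_1;F=\mathsf s$, and then $\mathsf{put}_0;F=\mathsf t[\mathsf s/\mathsf Y]$. So the construct has the meaning of substitution. Its overhead is constant per declaration and per occurrence of the declared name. This remains true for nested declarations, since each occurrence is rewritten only by its own declaration.

Declare a name for each of the $3k$ counter operations. The operation on counter $i+1$ is $\mathsf{under}$ applied to the name of the same operation on counter $i$, so each declaration has constant size. Also declare names for the six terms $\mathsf{under}^k(\mathsf e)$, each of size $O(k)$. Using these names in $\mathsf{put}_0^k;\mathsf r';\mathsf{get}_0^k$ gives $\mathsf r^\dagger$, of size $O(|\mathsf r|)$. ∎

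**Proof of Proposition 3.2.** The set of words $W=\bigcup_{\mathsf r\in R}L(\mathsf r)$ is r.e. List the basic expressions of MOKA as $\mathsf e_1,\dots,\mathsf e_{b-1}$. Code words by $\#\varepsilon=0$ and $\#(\mathsf e_iw)=i+b\cdot\#w$.

Every r.e. set of numbers is the halting set of a register machine [18]. Take such a machine for the codes of $W$, with input register $d$ and not using the counter $c$. By Kleene's theorem its flowchart is a regular expression over counter operations. Let $\mathsf{gen}$ run $(\mathsf{inc}_c;\mathsf{inc}_d)^*$, then this machine, and then empty all counters except $c$. From $\mathbf 0$, its results are exactly the valuations with $c=\#w$ for some $w\in W$ and all other counters zero. It does not change the stack.

Now put

$$\mathsf{step}_i\triangleq\mathsf{dec}_c^{\,i};(\mathsf{dec}_c^{\,b};\mathsf{inc}_d)^*;\mathsf{zero}_c?;(\mathsf{dec}_d;\mathsf{inc}_c)^*;\mathsf{zero}_d?;\mathsf e_i.$$

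With $c=\#w$ and $d=0$, this blocks unless $w=\mathsf e_iw'$. In that case it sets $c=\#w'$, restores $d=0$ and executes $\mathsf e_i$. Hence a run of $\mathsf{gen};(\bigoplus_i\mathsf{step}_i)^*$ from zero counters ends with zero counters exactly when it has executed the whole of the chosen word of $W$. Proposition 3.1 and (1) conclude the proof. ∎

## B Proofs for Section 4

Fix a universal formula $\varphi$, a system and a trace approximation $\rho$. A *judgement* is a tuple $(\sigma,\psi,\Delta,v)$, where $\psi$ is a node of $\varphi$ and $v(n)\ge1$. A *refutation* is a finite tree of judgements in which each node $(\sigma,\psi,\Delta,v)$ obeys the applicable rule below.

- **$\psi=p$.** The node is a leaf and $\sigma\nvdash p$.
- **$\psi=\psi_1\land\psi_2$.** It has one child $(\sigma,\psi_i,\Delta,v)$, for some $i$.
- **$\psi=\psi_1\lor\psi_2$.** It has both children $(\sigma,\psi_i,\Delta,v)$.
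- **$\psi=\Box\psi'$.** For some $\sigma\to\sigma'$, it has one child of one of two forms:
  - $(\sigma',\psi',\Delta,v)$, provided $\sigma'\in\rho(\Delta)$ (an *old* step);
  - $(\sigma',\psi',\Delta\cup\{\sigma'\},v[n\mapsto v(n)+j])$ with $j\ge1$ (a *new* step).
- **$\psi$ is $\nu x.\varphi_x$ or a $\nu$-variable $x$.** Its child is $(\sigma,\varphi_x,\Delta,v)$.
- **$\psi=\mu x.\varphi_x$.** Its child is $(\sigma,\varphi_x,\Delta,v[x\mapsto1])$.
- **$\psi$ is a $\mu$-variable $x$.** Either its child is $(\sigma,\varphi_x,\Delta,v[x\mapsto v(x)+1])$, or it is a leaf and $v(x)\ge v(n)$.

Call a relation a *filter* if it is contained in the identity.

**Lemma B.1 (Runs as refutations).** *The counter program $\lfloor\varphi\rceil$ denotes a filter. For $v(n)\ge1$, it keeps $(v,\langle\sigma,\Delta\rangle::S)$ iff $(\sigma,\varphi,\Delta,v)$ is the root of a refutation.*

**Proof.** Take an unknown relation $R_\psi$ for each node $\psi$, and $U_x$ for each variable $x$. For propositions, $\land$, $\lor$ and $\Box$, read the translation clause as an equation for $R_\psi$. Add $R_x=U_x$ for each occurrence of a variable, and, according to the binder of $x$,

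$$\begin{aligned}
R_{\nu x.\varphi_x}&=U_x,&U_x&=R_{\varphi_x};\\
R_{\mu x.\varphi_x}&=\mathsf{fresh}_x(U_x),&U_x&=\mathsf{full}_x?\oplus(\mathsf{inc}_x;R_{\varphi_x};\mathsf{dec}_x).
\end{aligned}$$

All fixpoints in the program are least fixpoints. By (F2), $\lfloor\varphi\rceil$ denotes the component $R_\varphi$ of the least solution.

Unrolling the auxiliary terms gives

$$\begin{aligned}
\mathsf{visit}(R)&=\textstyle\bigcup_{j\ge0}\ (\mathsf{add};\mathsf{inc}_n)^j;\mathsf{loop?};R;\mathsf{dec}_n^{\,j},\\
\mathsf{fresh}_x(R)&=\textstyle\bigcup_{j\ge0}\ \mathsf{dec}_x^{\,j};\mathsf{zero}_x?;R;\mathsf{inc}_x^{\,j},\\
\mathsf{full}_x?&=\textstyle\bigcup_{j\ge0}\ (\mathsf{dec}_n;\mathsf{dec}_x)^j;\mathsf{zero}_n?;(\mathsf{inc}_x;\mathsf{inc}_n)^j.
\end{aligned}$$

So $\mathsf{full}_x?$ is the filter $v(x)\ge v(n)$. If $R$ is a filter, the following are filters too.

- $\mathsf{fresh}_x(R)$ tests $R$ with $x$ set to $0$.
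- $\mathsf{inc}_x;R;\mathsf{dec}_x$ tests $R$ with $x$ increased by one.
- $\mathsf{push};\mathsf{next};\mathsf{visit}(R);\mathsf{pop}$ tests $R$ after an old step ($j=0$) or a new step ($j\ge1$). In the latter case $\mathsf{loop?}$ succeeds automatically. The final $\mathsf{pop}$ discards the modified frame.

On filters, $\oplus$ is union and composition is intersection. Thus iteration from the empty relations produces only filters, and on filters the equations are exactly the refutation rules. In the rule for $\mu x.\varphi_x$ there is no leaf case, because $\mathsf{full}_x?$ fails when $v(x)=0<v(n)$. The right-hand sides are continuous, so the least solution consists of the configurations with a finite derivation. ∎

**Proof of Theorem 4.1.** Each clause uses each immediate subformula once and adds a bounded number of symbols. Proposition 3.1 then gives the size bound.

Let $v_0(n)=1$, with all other counters zero. By Proposition 3.1 and Lemma B.1, $\mathsf m_\varphi$ is a filter. It keeps a stack with current state $\sigma$ iff $(\sigma,\varphi,\{\sigma\},v_0)$ has a refutation. Along any branch, the first two components of the judgements form a partial play of the evaluation game.

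*(1)* Take such a refutation for $\rho=\mathrm{id}$. By induction along a branch, each judgement satisfies:

- $\Delta$ is the set of states visited so far, and $|\Delta|\le v(n)$;
- for each $\mu$-variable $x$ already entered, $v(x)$ counts the unfoldings of $x$ since its latest entry, including that entry.

Suppose $\sigma\models\varphi$. By (F1), Verifier has a positional winning strategy. Follow the branch that this strategy selects at disjunctions. The branch cannot end at a false proposition. So it ends at an occurrence of a $\mu$-variable $x$ with $v(x)\ge v(n)$.

Extend the play by the forced move that unfolds $x$. Counting from the latest entry of $x$, there are now $v(x)+1>|\Delta|$ unfoldings of $x$. Each leads to a position $(\tau,\varphi_x)$ with $\tau\in\Delta$, so two lead to the same position.

The subtree $\varphi_x$ can be reached from outside only by entering $x$. Hence the segment between these two visits stays inside $\varphi_x$, and $x$ is the outermost variable it unfolds. Repeat this segment forever. The resulting play follows Verifier's strategy, because the strategy is positional. Yet Refuter wins it, a contradiction.

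*(2)* Suppose $\sigma\not\models\varphi$, and fix a winning strategy for Refuter. Build a tree from $(\sigma,\varphi,\{\sigma\},v_0)$ by the refutation rules, making the following choices.

- Choose conjuncts and successors according to the strategy.
- Take an old step whenever possible, and otherwise a new step with $j=1$.
- At a $\mu$-variable $x$, stop as soon as $v(x)\ge v(n)$.

Every proposition reached is false, since the strategy is winning. The tree is finitely branching, so by König's lemma it suffices to exclude infinite branches.

An infinite branch is a play won by Refuter. On it, some $\mu$-variable $x$ is unfolded infinitely often and entered finitely often. This is impossible for a safety formula. Otherwise, $v(x)$ tends to infinity and occurrences of $x$ are visited infinitely often.

Each new step adds a state $\sigma'\notin\rho(\Delta)$, so it strictly enlarges $\rho(\Delta)$. If $\rho$ is ACC, the branch has finitely many new steps, and $v(n)$ is eventually constant. The construction would then have stopped at an occurrence of $x$, a contradiction.

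On a finite system the identity is ACC, so (1) and (2) show that $\mathsf m_\varphi$ encodes $\varphi$. ∎

**Proof of Corollary 4.3.** Put $\mathsf{hd}\,\theta\triangleq\Box(\neg\mathsf{st}\lor\theta)$ and $\mathsf{tl}\,\theta\triangleq\Box(\mathsf{st}\lor\theta)$. At a cell $(\sigma,i)$, these evaluate $\theta$ at $\sigma_i$ and at $(\sigma,\min(i+1,d))$, respectively. With $z$ fresh, define

$$(\Diamond\psi)^\circ\triangleq\Box\,\mu z.(\mathsf{hd}\,\psi^\circ\lor\mathsf{tl}\,z),\qquad(\Box\psi)^\circ\triangleq\Box\,\nu z.(\mathsf{hd}\,\psi^\circ\land\mathsf{tl}\,z),$$

and let $(\cdot)^\circ$ commute with all other constructors. Then $\varphi^\circ$ is universal and has linear size. At an original state $\sigma$, the two displayed formulae say that $\psi^\circ$ holds at some $\sigma_i$ and at every $\sigma_i$, respectively.

By induction on $\psi$, for every valuation $V$ on $T^\circ$,

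$$[\![\psi^\circ]\!]^{T^\circ}_V\cap\Sigma=[\![\psi]\!]^T_{V\cap\Sigma}.$$

The modal cases were just checked. In the fixpoint cases, the induction hypothesis shows that restriction to $\Sigma$ sends each iterate on $T^\circ$ to the corresponding iterate on $T$. By Theorem 4.1, $\mathsf m_{\varphi^\circ}$ is the required program. ∎

## C Proofs for Section 5

Say that $\mathsf r$ *fires* at $(T,\sigma)$ if $[\![\mathsf r]\!]\{\langle\sigma,\varnothing\rangle\}\ne\varnothing$. This notion and the next lemma do not require totality.

**Lemma C.1 (Homomorphisms).** *If $h:T\to T'$ is a homomorphism and $\mathsf r$ fires at $(T,\sigma)$, then $\mathsf r$ fires at $(T',h(\sigma))$.*

**Proof.** Extend $h$ to stacks by $\langle\tau,\Delta\rangle\mapsto\langle h(\tau),h(\Delta)\rangle$. For each basic expression, $S\xrightarrow{\mathsf e}S'$ implies $h(S)\xrightarrow{\mathsf e}h(S')$. For $\mathsf{loop?}$, this is because $\tau\in\Delta$ implies $h(\tau)\in h(\Delta)$. The other cases are immediate. Now apply (1). ∎

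We also use the automata of Janin and Walukiewicz [16], in the following form. For each formula $\theta$ there are a finite set $Q$, an element $q_0\in Q$, priorities $\Omega:Q\to\mathbb N$ and sets $\delta(q,\ell)\subseteq\mathcal P(Q)$ for each label $\ell$, such that $\sigma\models\theta$ iff Eve wins the following parity game from $(\sigma,q_0)$. At $(\tau,q)$, which has priority $\Omega(q)$, she chooses $E\in\delta(q,\lambda(\tau))$ and $Z\subseteq\{\tau'\mid\tau\to\tau'\}\times E$ such that

- **(i)** every element of $E$ occurs in $Z$;
- **(ii)** every successor of $\tau$ occurs in $Z$.

Her opponent picks the next position from $Z$, and a player who cannot move loses. Since systems are total, we may assume $\varnothing\notin\delta(q,\ell)$. Conversely, a parity automaton whose transitions are positive modal formulae translates into a μ-calculus formula that uses only the modalities of those transitions [12].

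**Proof of Theorem 5.1.**

*(1 ⇒ 2).* Let $\mathsf r$ encode $\Phi$. The counterexamples are enumerated by trying all words of $L(\mathsf r)$ on all finite pointed systems.

Let $Z$ be a simulation between finite systems $T$ and $T'$, with $\sigma Z\sigma'$ and $(T,\sigma)$ a counterexample. Make $Z$ a system, with the common labels and with $(\tau,\tau')\to(\upsilon,\upsilon')$ iff $\tau\to\upsilon$ and $\tau'\to\upsilon'$. Because $Z$ is a simulation, this finite system is total and the graph of its first projection is a bisimulation. Hence $(Z,(\sigma,\sigma'))$ is a counterexample. The second projection is a homomorphism, so $(T',\sigma')$ is a counterexample by Lemma C.1.

*(2 ⇒ 3).* For a finite pointed system $(G,g)$, consider the equations

$$y_u=\lambda(u)\land\bigwedge_{u\to u'}\Diamond y_{u'}\qquad(u\text{ a state of }G).$$

Their post-fixpoints on a system $T$ are exactly the simulations from $G$ to $T$. Apply (F2) to the component $y_g$ of the greatest solution, and negate. This computes a universal formula $\chi_{G,g}$ that fails exactly at the pointed systems simulating $(G,g)$. Every pointed system simulates itself. So, by (2), $\Phi$ is the conjunction of the r.e. set of formulae $\chi_{G,g}$ with $(G,g)$ a counterexample.

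*(3 ⇒ 1).* Apply Proposition 3.2 to the programs given by Theorem 4.1.

*(4 ⇒ 3).* This is immediate.

*(1 ⇒ 4).* Take the automaton for $\neg\varphi$ and drop condition (ii). The resulting game is the acceptance game of the automaton with transitions

$$q\ \mapsto\ \bigvee_{\ell}\ \bigvee_{E\in\delta(q,\ell)}\Big(\ell\land\bigwedge_{q'\in E}\Diamond q'\Big).$$

It therefore defines a $\Box$-free formula $\theta$. Eve has more moves than before, so $\neg\varphi$ implies $\theta$.

Conversely, let $T$ be finite and $\sigma\models\theta$. Fix a positional winning strategy for Eve in the modified game. Define a system $T'$ on the positions reachable from $(\sigma,q_0)$ under this strategy. The position $(\tau,q)$ has the label of $\tau$, and its successors are the elements of the set $Z$ chosen there. The system $T'$ is finite, and it is total by (i) and $E\ne\varnothing$.

Eve wins the *original* game on $T'$ from $((\sigma,q_0),q_0)$. At $((\tau,q),q)$ she chooses the same $E$ as before, together with

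$$\{((\tau',q'),q')\mid(\tau',q')\in Z\}.$$

This satisfies (i) and (ii), and each resulting play has the priorities of a play of her fixed strategy. Hence $(T',(\sigma,q_0))$ violates $\varphi$. The first projection $T'\to T$ is a homomorphism, so $(T,\sigma)$ violates $\varphi$ by Lemma C.1.

Thus $\varphi$ agrees on finite systems with $\neg\theta$, which is universal in negation normal form. By (F3) the two are equivalent. ∎

**Proof of Theorem 5.2.** The implications (2 ⇒ 1) and (3 ⇒ 1) follow from the safety case of Theorem 4.1, together with Proposition 3.2.

*(1 ⇒ 2).* Let $\mathsf r$ encode $\Phi$. Say that $(T,\sigma)$ *receives* a finite labelled tree $t$ if some homomorphism $t\to T$ sends the root to $\sigma$. If $t$ has root label $\ell$ and immediate subtrees $t_1,\dots,t_m$, this is expressed by $\theta_t\triangleq\ell\land\bigwedge_i\Diamond\theta_{t_i}$. Let $\mathcal T$ be the r.e. set of finite trees at whose root $\mathsf r$ fires. We claim that

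$$(T,\sigma)\text{ is a counterexample}\quad\text{iff}\quad(T,\sigma)\text{ receives some }t\in\mathcal T.\tag{4}$$

The direction from right to left is Lemma C.1. For the other, the tree unravelling of a counterexample is a counterexample, by bisimulation invariance. So some word of $L(\mathsf r)$ has a successful run from its root. This run visits a finite, prefix-closed set of nodes, and it is also a run on the finite tree they form. That tree belongs to $\mathcal T$ and is received by $(T,\sigma)$.

By (4), $\Phi$ is the conjunction of the formulae $\neg\theta_t$ for $t\in\mathcal T$.

*(1 ⇒ 3).* Take the automaton for $\neg\varphi$. The *type* of $(T,\tau)$ is the set of $q$ such that Eve wins from $(\tau,q)$. Let $\Theta$ be the finite set of types of pointed systems.

An element $q$ is in the type of $\tau$ iff some $E\in\delta(q,\lambda(\tau))$ meets the type of every successor and is contained in the union of those types. So the type of $\tau$ is $F(\lambda(\tau),B)$ for a fixed function $F$, where $B$ is the set of types of its successors.

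The *profile* $\pi(t)\subseteq\Theta$ of a finite tree is the set of types of the pointed systems receiving it. If $t$ has root label $\ell$ and immediate subtrees $t_1,\dots,t_m$, then

$$\pi(t)=\{F(\ell,B)\mid\varnothing\ne B\subseteq\Theta,\ B\cap\pi(t_i)\ne\varnothing\text{ for all }i\}.$$

For $\subseteq$, take $B$ to be the set of successor types of a state receiving $t$. For $\supseteq$, choose for each $i$ a pointed system that receives $t_i$ and has its type in $B$. Also choose a pointed system of each type in $B$. Attach disjoint copies of all these below a new root labelled $\ell$.

Consequently $\pi(t)=H(\ell,\{\pi(t_1),\dots,\pi(t_m)\})$ for a fixed function $H$ on a finite domain. Consider the finite system of equations

$$y_\pi=\bigvee_{H(\ell,M)=\pi}\Big(\ell\land\bigwedge_{\pi'\in M}\Diamond y_{\pi'}\Big)\qquad(\pi\subseteq\Theta).$$

In its least solution, $y_\pi$ is the set of states receiving a tree of profile $\pi$. Indeed, these sets form a pre-fixpoint, and induction on trees shows that they are contained in every pre-fixpoint.

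Finally, a state violates $\varphi$ iff it receives a tree whose profile consists of types containing $q_0$. If it receives such a tree, its own type contains $q_0$. Conversely, by (4), a violating state receives some $t\in\mathcal T$, and every state receiving that tree violates $\varphi$.

Hence $\neg\varphi$ is a finite disjunction of components $y_\pi$ of the least solution. By (F2), it is equivalent to a formula without $\Box$ and $\nu$. Negating gives a safety formula equivalent to $\varphi$. ∎

## D Proofs for Section 6

**Proof of Theorem 6.1.** Put $\rho(\varnothing)\triangleq\varnothing$, and $\rho(\Delta)\triangleq\gamma(\alpha(\Delta))$ for $\Delta\ne\varnothing$. This is a trace approximation, and it is ACC because $A$ is.

We show that $[\![\mathsf{loop?}]\!]^\sharp$ is also correct for the relaxed test $[\![\mathsf{loop?}]\!]^\rho$. Suppose $\langle\sigma,\Delta\rangle::S\in\gamma^s(a)$ and $\sigma\in\rho(\Delta)$. Then $\alpha(\Delta\cup\{\sigma\})=\alpha(\Delta)$, so $\langle\sigma,\Delta\cup\{\sigma\}\rangle::S$ also lies in $\gamma^s(a)$. This stack passes the ordinary loop test, and therefore lies in $\gamma^s([\![\mathsf{loop?}]\!]^\sharp a)$. Using the equality of abstractions again, so does $\langle\sigma,\Delta\rangle::S$.

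The other basic expressions do not depend on $\rho$. Correctness is preserved by composition, choice, iteration and least fixpoints, by the usual structural induction [7]. Hence $[\![\mathsf r]\!]^\rho\gamma^s(a)\subseteq\gamma^s([\![\mathsf r]\!]^\sharp a)$ for every program $\mathsf r$. Theorem 4.1(2) now gives

$$\mathrm{Cex}_\varphi(\gamma^s(a))\subseteq[\![\mathsf m_\varphi]\!]^\rho\gamma^s(a)\subseteq\gamma^s\big([\![\mathsf m_\varphi]\!]^\sharp a\big).\qquad∎$$
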